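# Low Energy Theorem for the Scattering of Any Number of Spin Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collisions of $N$ ferromagnetic spin waves are analyzed starting from the microscopic theory. The analysis covers every spin, every $N$, and every finite-range isotropic Hamiltonian on a three-dimensional Bravais lattice which is bounded below by a positive multiple of the Heisenberg Hamiltonian. At total energy $E$, the connected part of the exact $N$-magnon S-matrix is shown to have norm of order $E^{3(N-1)/2}$. It equals a sum of tree graphs built from Dyson's vertex, up to a relative error $O(E)$, or $O(E^{1/2})$ without inversion symmetry. At large wavelengths it converges to the tree amplitude of the leading order effective Lagrangian, which involves only the magnetization and the spin stiffness. The proof uses no expansion in the inverse spin and does not assume that an effective description exists.

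## I. Introduction

Spin waves are the Goldstone bosons of a ferromagnet, and their interaction at large wavelengths is expected to be fixed by symmetry. From Leutwyler's effective Lagrangian [1], Hofmann [2] obtained the two-magnon amplitude

$$T_2=\frac{2\gamma}{\Sigma}\,\vec k_1\cdot\vec k_2 ,\tag{1.1}$$

where $\gamma\vec k^2$ is the magnon energy and $\Sigma$ the spontaneous magnetization. This agrees with Dyson's microscopic calculation for the Heisenberg model [3].

The effective analysis has since been carried further. Gongyo, Kikuchi, Hyodo and Kunihiro [4] extended the two-magnon calculation to ferrimagnets. Mojahed and Brauner [5] studied tree amplitudes with more legs and recovered the ferromagnet from their soft limits. These are statements within the effective theory. That the tree graphs describe an actual spin system rests on Weinberg's power counting argument [6].

On the microscopic side, the two-magnon sector of the Heisenberg model is well understood [3,7,8]. Hepp [9] constructed scattering states with any number of magnons. Three-magnon bound states have been studied with Faddeev equations [10], and the spin-$\frac12$ chain is solved completely [11]. Spin-wave theory has been justified rigorously for equilibrium quantities [12–14], and for the motion of two-magnon wave packets in the chain [15]. To our knowledge, the low energy behavior of the connected amplitude for three or more magnons has not been derived from a three-dimensional spin Hamiltonian.

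There are two obstacles. At the scale of the lattice the interaction contains no small parameter. Moreover, for momenta of order $p$ the connected part of the S-matrix is of order $p^{3(N-1)}$, which for $N\ge3$ is smaller than the lattice corrections to a single two-magnon collision.

The principal result of this paper, stated in section III, is a low energy theorem for every $N$, with an error bound in operator norm. It holds for a class of Hamiltonians which admits biquadratic, multispin and competing interactions. The tree formula itself follows readily from the Dyson–Maleev representation [3,16]. What is new is the proof that the exact S-matrix obeys it.

Sections IV and V construct exact effective vertices and work out the consequences of the symmetry. Section VI establishes their power counting, and section VII passes to the S-matrix. We use a regulator and a flow equation in the manner of Polchinski and Wetterich [17]; such flows were applied to two-body scattering in [18]. We also use the weights of Combes and Thomas [19] and the smoothness estimates of Kato and of Iorio and O'Carroll [20]. An extension of wave functions to forbidden configurations, like the one in section IV, occurs in [13].

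## II. The Underlying Theory

We use lattice coordinates, so that the lattice is $\mathbb Z^3$ and $\Sigma=S$, the spin per site. The Hamiltonian $H$ is the sum of the translates of a Hermitian, SU(2)-invariant operator which acts on finitely many spins. The additive constant is chosen such that this operator annihilates the fully polarized state $|0\rangle$. We fix $N\ge2$ and assume that, on states with at most $N$ magnons,

$$H\ \ge\ \kappa H_{\rm nn},\qquad H_{\rm nn}=\sum_{\rm n.n.}(S^2-\vec S_x\cdot\vec S_y),\qquad\kappa>0 .\tag{2.1}$$

Constants $c,C>0$ may depend on $H$, $S$ and $N$, but not on the energy or on the cutoff introduced below.

To see what (2.1) covers, consider the sum of the bond terms $S^2-\vec S_x\cdot\vec S_y$ on a finite connected graph. Its kernel is the multiplet of maximal spin, so a multiple of it dominates any Hermitian operator on these spins which annihilates that multiplet. Hence (2.1) holds for all finite-range exchange couplings $J_{xy}\ge0$ which connect the lattice, including Dyson's three cubic models. It survives any sufficiently small isotropic perturbation of finite range.

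A symmetric function $\psi$ of $x=(x_1,\dots,x_n)$, $n\le N$, defines the state

$$(n!)^{-1/2}(2S)^{-n/2}\sum_x\psi(x)\,S^-_{x_1}\cdots S^-_{x_n}|0\rangle .$$

Its squared norm is $\sum_xw(x)|\psi(x)|^2$, with

$$w(x)=\prod_{y\in\mathbb Z^3}\ \prod_{j=0}^{n_y-1}\Big(1-\frac j{2S}\Big),\tag{2.2}$$

where $n_y$ counts the magnons at $y$. Call $x$ *allowed* if $w(x)>0$. Physical states are symmetric functions on the allowed configurations, and $J$ denotes restriction to these configurations. The action of $S^\pm$ gives

$$\langle\psi,H_{\rm nn}\psi\rangle=\frac S2\sum_{x,i,\delta}w(x)\Big(1-\frac{n_{x_i+\delta}}{2S}\Big)\,|\psi(x^{i,\delta})-\psi(x)|^2,\tag{2.3}$$

where $x^{i,\delta}$ is obtained by moving $x_i$ by the unit vector $\delta$.

The total spin-lowering operator is proportional to

$$(a^\dagger\psi)(x_1,\dots,x_n)=\sum_i\psi(x_1,\dots,\widehat{x_i},\dots,x_n).$$

Since $H$ has finite range, it acts on arbitrary functions, and the symmetry implies

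$$Ha^\dagger=a^\dagger H.\tag{2.4}$$

In particular, $H$ annihilates constant functions. The one-magnon energy therefore obeys $\varepsilon(0)=0$, and $\varepsilon(k)\ge ck^2$ by (2.1). Thus $\varepsilon(k)=\gamma(k,k)+O(k^3)$, with a positive definite symmetric form $\gamma$.

Put $H_0=\sum_i\varepsilon(k_i)$ and

$$B=HJ-JH_0.\tag{2.5}$$

The operator $B$ has finite range and annihilates constants. It only involves configurations in which two magnons are within a fixed distance.

For smooth $\varphi$ of compact support and small $\Lambda$, the method of stationary phase gives

$$\Big|\int d^3k\;\varphi(k/\Lambda)\,e^{ikx-it\varepsilon(k)}\Big|\le C\Lambda^3(1+\Lambda^2|t|)^{-3/2}.\tag{2.6}$$

Write $f_t=e^{-itH_0}f$. For symmetrized products of smooth packets of small momentum, (2.6) shows that $\|Bf_t\|$ and $\|(1-w)f_t\|$ are $O(|t|^{-3/2})$. Hence, as in [9], the wave operators

$$\Omega_\pm f=\lim_{t\to\pm\infty}e^{itH}Jf_t$$

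exist at small momenta, are isometric, and intertwine $H_0$ with $H$. The scattering operator is $\mathcal S_n=\Omega_+^*\Omega_-$. Its connected parts are defined recursively, on symmetric functions, by

$$\mathcal S_n=\sum_\sigma\ \bigotimes_{A\in\sigma}\mathcal S^c_A,\qquad\mathcal S_1^c=1.\tag{2.7}$$

Here $\sigma$ runs over the partitions of $\{1,\dots,n\}$, and $\mathcal S^c_A$ acts on the magnons in the block $A$.

## III. Low Energy Theorem for $N$ Magnons

In terms of the unit vector $\vec U$, the leading order effective Lagrangian [1,2] is

$$\mathcal L=\Sigma\,\frac{\dot U^1U^2-\dot U^2U^1}{1+U^3}-\frac\Sigma2\,\gamma(\nabla U^i,\nabla U^i).$$

Introduce the Dyson–Maleev variables

$$\phi=\sqrt{2\Sigma}\;\frac{U^1+iU^2}{1+U^3},\qquad\tilde\phi=\sqrt{\Sigma/2}\;(U^1-iU^2).$$

Up to a total derivative, the Lagrangian becomes

$$\mathcal L=i\tilde\phi\dot\phi-\gamma(\nabla\tilde\phi,\nabla\phi)-\frac1{2\Sigma}\,\tilde\phi^2\,\gamma(\nabla\phi,\nabla\phi).\tag{3.1}$$

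A change of field variables does not affect on-shell tree amplitudes [21]. These are therefore given, for $\varepsilon(k)=\gamma(k,k)$, by

$$T_N=\sum_{\rm trees}\ \prod_{\rm vertices}\frac{2\gamma(q,q')}{\Sigma}\ \prod_{\rm internal\ lines}\frac1{\varepsilon(q_l)-\omega_l-i0}.\tag{3.2}$$

The trees have $N$ labeled incoming and $N$ labeled outgoing legs. Each vertex has two incoming lines, with momenta $q,q'$, and two outgoing lines. The momentum $q_l$ and energy $\omega_l$ of an internal line are fixed by the conservation laws.

For $N=2$ this is (1.1). For three magnons in a cubic crystal, with incoming momenta $k_i$ and outgoing momenta $k'_l$,

$$T_3=\frac{2\gamma}{\Sigma^2}\sum_{m,l=1}^3\frac{(k_i\cdot k_j)\;\,k_m\cdot(k_i+k_j-k'_l)}{(k_i-k'_l)\cdot(k_j-k'_l)-i0},\qquad\{i,j,m\}=\{1,2,3\}.\tag{3.3}$$

Let $\mathcal S^{\rm tree}_N[\varepsilon]$ be the operator with matrix elements $i(2\pi)^4\delta(\Delta\omega)\delta^3(\Delta k)\,T_N$, in the nonrelativistic normalization of [2]. Its precise meaning is as follows. For a pair $A=\{i,j\}$, let $v_A$ be the two-body operator with kernel

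$$-(2\pi)^3\delta^3(k_i'+k'_j-k_i-k_j)\,\frac{\gamma(k_i,k_j)}{\Sigma},\tag{3.4}$$

and put $v_A(t)=e^{itH_0}v_Ae^{-itH_0}$. Then

$$\langle f,\mathcal S^{\rm tree}_Ng\rangle=(-i)^{N-1}\!\!\sum_{A_1,\dots,A_{N-1}}\ \int_{t_1>\dots>t_{N-1}}\!\!\!d^{N-1}t\ \langle f,v_{A_1}(t_1)\cdots v_{A_{N-1}}(t_{N-1})g\rangle.\tag{3.5}$$

The sum extends over the ordered lists of pairs which connect $\{1,\dots,N\}$. For products of smooth packets the integral converges absolutely (appendix A).

To recover (3.2), group the terms by their graph. At each vertex the incoming lines can be continued into the outgoing ones in two ways, which supplies the factor 2. The sum over the time orderings of a graph leaves one step function for each internal line, which supplies the propagators.

We write $\mathcal S^{\rm tree}_N[\gamma]$ when the dispersion law is exactly quadratic. Let $P_E$ project onto $H_0\le E$. Put $\nu=2$ if $H$ is invariant under $x\to-x$, and $\nu=1$ otherwise.

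**Theorem.** *Assume (2.1). For all sufficiently small $E$,*

$$\big\|\big(\mathcal S^c_N-\mathcal S_N^{\rm tree}[\varepsilon]\big)P_E\big\|\le C\,E^{3(N-1)/2}\,E^{\nu/2},\tag{3.6}$$

$$c\,E^{3(N-1)/2}\le\|\mathcal S^c_NP_E\|\le C\,E^{3(N-1)/2}.\tag{3.7}$$

*Let $\hat f,\hat g\in L^2(\mathbb R^{3N})$ be symmetric and of compact support, and put $\hat f^{(p)}(k)=p^{-3N/2}\hat f(k/p)$. Then*

$$\lim_{p\to0}\ p^{-3(N-1)}\,\langle f^{(p)},\mathcal S^c_N\,g^{(p)}\rangle=\langle f,\mathcal S_N^{\rm tree}[\gamma]\,g\rangle.\tag{3.8}$$

The proof occupies sections IV–VII and the appendices.

## IV. Effective Vertices

### A. The regulated resolvent

Let $|k|$ be the Euclidean norm of $(k_1,\dots,k_n)$. Choose a smooth function $0\le\varrho\le1$ which equals one on $[0,\frac14]$ and vanishes on $[1,\infty)$. Put

$$\rho=\Lambda^2\varrho(k^2/\Lambda^2),\qquad\chi=\varrho(k^2/16\Lambda^2).$$

Thus $\rho$ is supported in $|k|\le\Lambda$. The cutoff $\chi$ equals one for $|k|\le2\Lambda$ and vanishes for $|k|\ge4\Lambda$.

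We need a map from physical states back to boson wave functions which respects (2.4). Define

$$\mu(x)=\frac{N^n(N-n)!}{N!}$$

if the first coordinates of $x_1,\dots,x_n$ are pairwise distinct modulo $N$, and $\mu(x)=0$ otherwise. This function has three properties.

1. On its support $w=1$, so $\mu\psi$ is well defined for a physical state $\psi$.
2. It is periodic with mean one. Hence, if $8\Lambda<2\pi/N$ and $\hat f$ is supported in $|k|\le4\Lambda$, the Fourier transforms of $\mu f$ and $f$ agree in that ball.
3. Its average over one of the $x_i$ is the function $\mu$ for $n-1$ magnons.

To separate connected from disconnected processes, we use $4N$ uncoupled copies of the magnet. Each magnon then carries a copy label. The operator $H$ is summed over the copies, the weights $w$ are multiplied, and $H_0,\rho,\chi,\mu$ ignore the labels. The original problem is the sector in which all labels agree.

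Define

$$K=H+J\rho\mu-z,\qquad K_0=H_0+\rho-z,\qquad R=K_0^{-1}.\tag{4.1}$$

**Lemma 1.** *There are $b,\Lambda_0>0$ such that ${\rm Re}\,K\ge c\Lambda^2$ and ${\rm Re}\,K_0\ge c\Lambda^2$ for $\Lambda\le\Lambda_0$ and $|z|\le2b\Lambda^2$. For every $M$ there is a $\xi>0$ such that*

$$\|\Phi K^{-1}\Phi^{-1}\|\le C\Lambda^{-2}\tag{4.2}$$

*for all positive symmetric functions $\Phi$ with $\Phi(x)/\Phi(y)\le(1+\xi\Lambda|x-y|)^M$.*

*Proof.* The claim for $K_0$ follows from $\varepsilon\ge ck^2$.

For each configuration $x$, choose an allowed $x^\sharp$ at bounded distance, with $x^\sharp=x$ if $x$ is allowed. Let $\tilde\psi$ be the symmetrization of $\psi(x^\sharp)$. On a finite connected set of sites, any two allowed configurations with the same number of magnons are related by allowed hops. For neighboring $x,y$, the configurations $x^\sharp,y^\sharp$ are therefore joined, up to a permutation, by a bounded number of allowed hops. By (2.1) and (2.3),

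$$\|\nabla\tilde\psi\|^2\le C\langle\psi,H\psi\rangle,\qquad\|\psi\|\le\|\tilde\psi\|<\infty .$$

If $\hat f$ is supported in $|k|\le4\Lambda$, the Cauchy–Schwarz inequality in $k_i$ gives

$$\sum_{x:\ x_i-x_j=y}|f(x)|^2\le C\Lambda^3\|f\|^2.\tag{4.3}$$

Hence $\|(1-w)\rho\|\le C\Lambda^{7/2}$. Also $\|\rho(\mu-1)\tilde\psi\|\le C\Lambda^2\|\nabla\tilde\psi\|$, since only Fourier components of $\tilde\psi$ with $|k|\ge\pi/N$ contribute. The regulator term in $\langle\psi,K\psi\rangle$ equals $\langle w\tilde\psi,\rho\mu\tilde\psi\rangle$. Comparing it with $\langle\tilde\psi,\rho\tilde\psi\rangle$, we find

$${\rm Re}\langle\psi,K\psi\rangle\ge c\|\nabla\tilde\psi\|^2+\big(c\Lambda^2-C\Lambda^{7/2}-|z|\big)\|\tilde\psi\|^2-C\Lambda^2\|\tilde\psi\|\,\|\nabla\tilde\psi\|.$$

This proves the claim for $K$, if $b$ and $\Lambda_0$ are small.

The matrix elements of ${\rm Re}(\Phi H\Phi^{-1})-H$ are those of $H$, multiplied by $\cosh\ln[\Phi(x)/\Phi(y)]-1$. As $H$ has finite range, this operator has norm $O(\xi^2\Lambda^2)$. The kernel of $\rho$ decreases rapidly on the scale $1/\Lambda$, so the Schur test gives $\|\Phi\rho\Phi^{-1}-\rho\|=O(\xi\Lambda^2)$. For small $\xi$ we thus have ${\rm Re}(\Phi K\Phi^{-1})\ge c\Lambda^2$, which implies (4.2). ∎

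In particular, $K$ is invertible on the space of polynomially bounded functions.

If $\hat f$ is supported in $|k|\le4\Lambda$, then $KJf=JK_0f+Bf$. The regulated Green function is therefore

$$\mathcal G\equiv\chi\mu K^{-1}J\chi=\chi R\chi-\chi\mu K^{-1}BR\chi.\tag{4.4}$$

Since $B$ annihilates constants, $Bf$ only involves $\nabla f$ near coinciding points. By (4.3), $\|Bf\|\le C\Lambda^{5/2}\|f\|$ for such $f$. Consequently

$$\|\mu K^{-1}BRf\|\le C\Lambda^{-3/2}\|f\|,\tag{4.5}$$

which is smaller than the free term by a factor $\Lambda^{1/2}$.

### B. Decomposition into clusters

For partitions of $\{1,\dots,n\}$, write $\sigma\le\alpha$ if $\sigma$ refines $\alpha$. The finest common coarsening of $\alpha$ and $\beta$ is $\alpha\vee\beta$. The *rank* $r(\sigma)$ is $n$ minus the number of blocks. A magnon which forms a block by itself is a *spectator*.

An operator has *type* $\sigma$ if its kernel in momentum space is

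$$X(\zeta;k',k)\prod_{A\in\sigma}(2\pi)^3\delta^3\Big(\sum_{i\in A}(k'_i-k_i)\Big),\qquad z=\zeta^2.$$

We treat the real and imaginary parts of $\zeta$ as additional momenta. Let $D_\Lambda$ be the convex set on which the delta functions are satisfied, $|\zeta|^2\le b\Lambda^2$, and $|k|,|k'|\le2\Lambda$. Define

$$\|X\|_\Lambda=\max_{j\le3N+5}\ \Lambda^{j-2}\sup_{D_\Lambda}|\partial^jX|.\tag{4.6}$$

A bound on this norm says that $X$ counts as two powers of momentum.

**Lemma 2.** *There are operators $W_\sigma$ of type $\sigma$, $r(\sigma)\ge1$, with the following properties. If the magnons are distributed over the copies according to a partition $\alpha$, then for $|k|,|k'|\le2\Lambda$*

$$\mathcal G=R-RWR,\qquad W=\sum_{\sigma\le\alpha}W_\sigma,\tag{4.7}$$

*on functions symmetric within the blocks of $\alpha$. Moreover,*

$$\|W_\sigma\|_\Lambda\le C\Lambda^{1/4-3r(\sigma)}.\tag{4.8}$$

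*Proof.* Let $g/n!$ be the kernel of $\mathcal G$ in position space, taken symmetric in the outgoing and in the incoming variables. It depends on the copy labels only through the partition $\Pi$ which they induce on the $2n$ points $x_i,y_i$. Denote it by $g_\Pi(x,y)$, and define connected kernels by Möbius inversion of

$$g_\Pi=\sum_{\Pi'\le\Pi}g^c_{\Pi'}.$$

Both vanish unless $\Pi$ is *balanced*, that is, each block has equally many incoming and outgoing points. If all blocks have two points, then $B=0$ and $g^c_\Pi$ is a free kernel. For any other $\Pi$, the free term in (4.4) does not contribute to $g^c_\Pi$. Since $\|\chi\delta_x\|\le C\Lambda^{3n/2}$, the estimate (4.5) then gives

$$|g^c_\Pi|\le C\Lambda^{3n-3/2}.\tag{4.9}$$

Next we prove decay in the largest diameter $d$ of a block of $\Pi$. Divide the $2n$ points into two groups, at distance at least $d/2n$, which both meet this block. Call this partition $\tau$. Divide the lattice into two regions according to which group is closer.

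Let $u(x)$ be the smallest distance of a magnon in the configuration $x$ from the opposite region, and put $\Phi=(1+\xi\Lambda u)^M$. Both $\Phi$ and $\Phi^{-1}$ are admissible in Lemma 1. At the given configurations, $u\ge d/4n$.

Take the given labels among the first $2n$ copies. Let the unitary $\Theta$ shift the labels cyclically by $2N$ in the first region only. Conjugation with $\Theta$ turns the matrix element $g_{\Pi'}$ into $g_{\Pi'\wedge\tau}$, where $\wedge$ denotes the common refinement.

The operator $\Theta$ commutes with $\mu$, $J$ and $\Phi$. It changes a matrix element of $\rho$ or $\chi$ only if a magnon passes from one region to the other, and then $u(x),u(y)\le|x-y|$. It changes a matrix element of $H$ only if $u(x),u(y)\le C$. Hence

$$\|\Phi(\Theta^{-1}O\Theta-O)\Phi\|\le C_M\qquad\text{for }O=K,\chi.$$

Replace the factors of $\mathcal G$ by their conjugates one at a time, using the resolvent identity and (4.2). This gives $\|\Phi(\Theta^{-1}\mathcal G\Theta-\mathcal G)\Phi\|\le C_M\Lambda^{-4}$, so that

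$$|g_{\Pi'}-g_{\Pi'\wedge\tau}|\le C_M\Lambda^{-4}(1+\Lambda d)^{-M}.\tag{4.10}$$

Möbius inversion of the function $\Pi'\mapsto g_{\Pi'\wedge\tau}$ yields zero at $\Pi$, because $\Pi\not\le\tau$. Thus $g^c_\Pi$ also obeys the bound in (4.10), for every $M$. Take a geometric mean with (4.9), giving (4.10) a small fixed weight. The result is, again for every $M$,

$$|g^c_\Pi|\le C_M\Lambda^{3n-7/4}(1+\Lambda d)^{-M}.\tag{4.11}$$

Let $\hat\sigma$ have the blocks $\{x_i,y_i:i\in A\}$, $A\in\sigma$, and let $G_\sigma$ have the kernel $g^c_{\hat\sigma}/\prod_{A\in\sigma}|A|!$. There are $\prod_{A\in\alpha}|A|!/\prod_{A\in\sigma}|A|!$ balanced partitions $\Pi\le\hat\alpha$ which induce $\sigma$ on the outgoing points. They all act alike on functions symmetric within the blocks of $\alpha$. Hence $\mathcal G=\sum_{\sigma\le\alpha}G_\sigma$ in this sector, and the term of rank zero is $\chi R\chi$.

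The kernel of $G_\sigma$ is invariant under translation of any block by $N\mathbb Z^3$. For small $\Lambda_0$ the cutoff excludes umklapp processes, so $G_\sigma$ has type $\sigma$. Its Fourier transform involves a sum over $n+r(\sigma)$ relative positions. For $r(\sigma)\ge1$ it is $O(\Lambda^{-7/4-3r(\sigma)})$ by (4.11), and each momentum derivative costs a factor $C/\Lambda$. The same holds for derivatives in $\zeta$, by analyticity in $|z|\le2b\Lambda^2$. Setting $W_\sigma=-K_0G_\sigma K_0$ completes the proof. ∎

The decomposition is unique, because different balanced partitions give continuous densities on different linear subspaces of momentum space.

## V. Consequences of the Hidden Symmetry

**Lemma 3.** *(i) $W_\sigma$ vanishes at $k_i=0$ unless $i$ is a spectator.*

*(ii) The Taylor polynomial of degree two of $W_\sigma$, at $\zeta=k=k'=0$, vanishes unless $\sigma$ consists of one pair $\{i,j\}$ and spectators. In that case it is a bilinear form $C_\Lambda(k_i,k_j)$, with*

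$$C_\Lambda=-\gamma/\Sigma+O(\Lambda^{1/4}).\tag{5.1}$$

*Proof.* Apply $\rho\mu$ to a function which does not depend on $x_i$. The factor $\rho$ removes the nonzero harmonics of $\mu$ in $x_i$. At $k_i=0$ it reduces to the regulator for $n-1$ magnons. By the third property of $\mu$, we conclude that $\rho\mu\,a^\dagger=a^\dagger\rho\mu$. In the same way $\chi\mu$ and $\chi$ commute with $a^\dagger$.

Together with (2.4), this gives $\mathcal Ga^\dagger=a^\dagger\mathcal G$ on polynomially bounded functions. For a single copy, the identity reads

$$\hat g_n(k';k)\big|_{k_i=0}=\sum_j(2\pi)^3\delta^3(k'_j)\,\hat g_{n-1}(k'\setminus k'_j;\,k\setminus k_i).\tag{5.2}$$

If $i$ is not a spectator, the delta functions of $G_\sigma$ do not force any $k'_j$ to vanish. The right side of (5.2) contains no such term. Different balanced partitions still give different subspaces at $k_i=0$, so no cancellation is possible on the left. This proves (i).

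If $i$ is a spectator, (5.2) shows that $W_\sigma$ reduces at $k_i=0$ to the corresponding vertex for $n-1$ magnons. By (i), every Taylor monomial contains each incoming momentum which does not belong to a spectator. This proves (ii) apart from (5.1), and shows that the form $C_\Lambda$ may be computed for $n=2$. It is symmetric by Bose symmetry.

Take $n=2$, $z=0$ and zero total momentum. Wave functions are then even functions of $y=x_1-x_2$, and $w(y)=1-\delta_{y,0}/2S$. Since $H$ is Hermitian and annihilates constants, $\sum_yw\,H\psi=0$ for summable $\psi$. Likewise $\sum_yH_0\psi=0$. For $f$ of finite support it follows that

$$\sum_yw\,Bf=\frac1{2S}\,(H_0f)(0).\tag{5.3}$$

Both sides involve only finitely many values of $f$, so (5.3) holds for every even $f$.

Choose $f=\cos(q\cdot y)$ and put $\psi=K^{-1}Bf$. This function depends only on $y$. It decreases rapidly, by (4.2) with $\Phi=(1+\xi\Lambda|y|)^M(1+\xi\Lambda|x|)^{-2}$. By (4.4) and (4.7), the Fourier transform of $\mu\psi$ is $W(q';q)/K_0(q')$ in the ball, where $q'$ and $q$ are relative momenta.

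Now sum the equation $H\psi+J\rho\mu\psi=Bf$ with the weight $w$. Since $K_0=\rho$ at $q'=0$, we obtain the exact relation

$$W(0;q)=\frac{\varepsilon(q)+\varepsilon(-q)}{2S}+\frac1{2S}\int\frac{d^3q'}{(2\pi)^3}\,\frac{\rho}{K_0}(q')\;W(q';q).\tag{5.4}$$

By (4.8), the second derivatives of the integral with respect to $q$ are $O(\Lambda^{1/4})$. The quadratic terms of (5.4) give $C_\Lambda(q,-q)=\gamma(q,q)/S+O(\Lambda^{1/4})q^2$, which is (5.1). ∎

## VI. Power Counting

Denote $\Lambda\,\partial/\partial\Lambda$ by a dot. From (4.1), $\dot{\mathcal G}=-\mathcal G\dot\rho\,\mathcal G$ for $|k|,|k'|\le2\Lambda$, and $\dot R=-R\dot\rho R$. Inserting (4.7) and using the uniqueness of the decomposition, we get the flow equation

$$\dot W_\sigma=-\sum_{\alpha\vee\beta=\sigma}W_\alpha\,\dot R\,W_\beta.\tag{6.1}$$

Only its integrated form is needed.

A word on symmetrization is required. All our families of operators are covariant under relabeling of the magnons. An operator of type $\sigma$ only matters through its product with the symmetrizer $P_\sigma$ within the blocks of $\sigma$. The sum in (6.1) commutes with $P_\sigma$, also when restricted to fixed ranks, and $P_\sigma=P_\sigma P_\alpha=P_\beta P_\sigma$. Symmetrizers may therefore be inserted into the factors or dropped from them. They do not increase the norm (4.6), and we do not write them.

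The delta functions in $X_\alpha\dot RX'_\beta$ leave

$$\ell=r(\alpha)+r(\beta)-r(\alpha\vee\beta)\ \ge0$$

loop momenta undetermined. The multiplier $\dot R$ is supported in $|k|\le\Lambda$, and its derivatives of order $j$ are $O(\Lambda^{-2-j})$. Each loop thus ranges over a volume $O(\Lambda^3)$, and

$$\|X_\alpha\dot RX'_\beta\|_\Lambda\le C\Lambda^{3\ell}\,\|X_\alpha\|_\Lambda\,\|X'_\beta\|_\Lambda.\tag{6.2}$$

Given a family $V=(V_\sigma)$ of polynomial vertices, define the sum of trees

$$Y_\sigma[V]=\sum_{s\ge1}(-1)^{s-1}\sum V_{\sigma_1}RV_{\sigma_2}\cdots RV_{\sigma_s}.\tag{6.3}$$

The inner sum is restricted by $\sigma_1\vee\dots\vee\sigma_s=\sigma$ and $\sum_jr(\sigma_j)=r(\sigma)$. No loop integration occurs, and all intermediate momenta are $O(\Lambda)$ on $D_\Lambda$. By the Leibniz rule, $Y[V]$ satisfies (6.1) with the sum restricted to $\ell=0$. If the polynomials contain no terms of degree less than two, then $\|Y_\sigma[V]\|_\Lambda\le C$.

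Let $v$ be the family which consists of the pair vertices (3.4) alone.

**Lemma 4.** $\ \|W_\sigma\|_\Lambda\le C\ $ *and* $\ \|W_\sigma-Y_\sigma[v]\|_\Lambda\le C\Lambda^\nu$.

*Proof.* We prove the first bound by induction on the rank. Put $h(\Lambda)=\|W_\sigma\|_\Lambda$.

The terms of (6.1) with $\alpha,\beta\ne\sigma$ are bounded by the induction hypothesis. If $\alpha=\sigma$, then $\ell=r(\beta)$, and $\Lambda^{3\ell}\|W_\beta\|_\Lambda\le C\Lambda^{1/4}$ by (4.8). The case $\beta=\sigma$ is the same. Hence

$$\|\dot W_\sigma\|_\Lambda\le C+C\Lambda^{1/4}h(\Lambda).$$

For derivatives of order $j\ge3$, integration from $\Lambda_0$ gives

$$\Lambda^{j-2}\sup_{D_\Lambda}|\partial^jW_\sigma|\le C+C\int_\Lambda^{\Lambda_0}\frac{d\Lambda'}{\Lambda'}\;\frac\Lambda{\Lambda'}\,\big(1+\Lambda'^{1/4}h(\Lambda')\big).$$

The derivatives of lower order are controlled by Taylor's formula and Lemma 3(ii). Thus

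$$h(\Lambda)\le C+C\int_\Lambda^{\Lambda_0}\Lambda'^{-3/4}h(\Lambda')\,d\Lambda',$$

and Gronwall's inequality shows that $h$ is bounded.

Next fix $2<\theta<3$. We claim that there are $\Lambda$-independent polynomials $V_\sigma$ of degree at most four, with the vanishing property of Lemma 3(i), such that

$$\|W_\sigma-Y_\sigma[V]\|_\Lambda\le C\Lambda^\theta.\tag{6.4}$$

Suppose they have been found for all smaller ranks. The part $Y'_\sigma$ of (6.3) with $s\ge2$ is then defined. Put $X=W_\sigma-Y'_\sigma$ and subtract the two flow equations. The terms with $\ell\ge1$ are $O(\Lambda^3)$, by (6.2) and the bound just proved. The terms with $\ell=0$ involve smaller ranks only, and cancel up to $O(\Lambda^\theta)$. Hence

$$|\partial^j\dot X|\le C\Lambda^{2+\theta-j}\quad\text{on }D_\Lambda.$$

For $j\le4$ the exponent is positive. The derivatives $\partial^jX$ at the origin then converge as $\Lambda\to0$, with error $O(\Lambda^{2+\theta-j})$. Let $V_\sigma$ be the polynomial with these limiting derivatives. For $j\ge5$ the exponent is negative, and integration from $\Lambda_0$ gives $|\partial^jX|\le C\Lambda^{2+\theta-j}$ on $D_\Lambda$. Taylor's formula now yields (6.4).

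If $i$ is not a spectator of $\sigma$, then $Y'_\sigma$ vanishes at $k_i=0$, because the first vertex in which $i$ takes part does. Hence $X$ and $V_\sigma$ vanish there too. This closes the induction.

The vanishing property and (5.1) show that the part of $V$ of degree at most two is exactly $v$. If $H$ is invariant under inversion, then $W_\sigma$ and $R$ are even in $(\zeta,k',k)$, since $\mu$ is invariant as well. By induction $V$ is then even, and has no cubic terms. In either case $V-v$ starts at degree $2+\nu$, so $\|Y_\sigma[V]-Y_\sigma[v]\|_\Lambda\le C\Lambda^\nu$. With (6.4), this proves the lemma. ∎

## VII. From the Vertices to the S-Matrix

Let $f,g$ be symmetric and of energy at most $E$, and put $\Lambda=C_0\sqrt E$. Choose $C_0$ so large that the external and intermediate states of all trees (3.5) have $|k|\le\Lambda$ and energy at most $b\Lambda^2/4$. The magnons may be distributed over the copies in any way.

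### A. Stationary formula

We first show that the factor $\mu$ does not affect the S-matrix:

$$\langle f,\mathcal Sg\rangle=\lim_{t\to\infty,\ t'\to-\infty}\langle f_t,\ \mu\,e^{-i(t-t')H}Jg_{t'}\rangle.\tag{7.1}$$

As $t'\to-\infty$, the right side tends to $\langle J\mu f_t,e^{-itH}\Omega_-g\rangle$, uniformly in $t$. Let $\varphi$ be continuous, equal to one on $[0,E]$ and zero above $2E$. Then $\Omega_-g=\varphi(H)\Omega_-g$.

The function $(\mu-1)f_t$ only contains momenta $|k|\ge\pi/N$, so $\varphi(H_0)$ annihilates it. By (2.6), its norm in any region $|x_i-x_j|\le{\rm const}$ tends to zero. Hence

$$[\varphi(H)J-J\varphi(H_0)](\mu-1)f_t\to0,$$

first for polynomials $\varphi$ and then by uniform approximation. We may thus replace $\mu$ by one, which proves (7.1).

For $z=\lambda+i\eta$, $\eta>0$, put $R_0=(H_0-z)^{-1}$. Define $\mathcal T(z)$ for $|k|,|k'|\le2\Lambda$ by

$$G\equiv\chi\mu(H-z)^{-1}J\chi=R_0-R_0\mathcal TR_0 .$$

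Average (7.1) over $t>0>t'$ with the weight $4\eta^2e^{-2\eta(t-t')}$, and express the time evolution through the resolvent. With $\delta_\eta=(\eta/\pi)\,[(H_0-\lambda)^2+\eta^2]^{-1}$, this gives

$$\begin{aligned}\langle f,(\mathcal S-1)g\rangle&=-\lim_{\eta\to0}\frac{4\eta^2}{2\pi i}\int d\lambda\,\big\langle R_0(z)f,\,[G(z)-R_0(z)]\,R_0(\bar z)g\big\rangle\\&=-2\pi i\lim_{\eta\to0}\int_{|\lambda|\le b\Lambda^2/2}d\lambda\,\langle\delta_\eta f,\mathcal T(z)\,\delta_\eta g\rangle.\end{aligned}\tag{7.2}$$

The omitted range of $\lambda$ contributes $O(\eta)$, because $\|G-R_0\|\le C/\eta$.

The resolvent identity reads $G=\mathcal G+\mathcal G\rho\,G$. With (4.7), it becomes

$$\mathcal T=W-WQ\mathcal T,\qquad Q=R_0-R=\rho RR_0.\tag{7.3}$$

### B. Convergence of the series

The states $f,g$ and the multiplier $Q$ are supported in $|k|\le\Lambda$. We may therefore multiply each vertex on both sides by $\tilde\chi=\varrho(k^2/4\Lambda^2)$.

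Let $X$ have type $\sigma$. Integration by parts bounds the position space kernel of $\tilde\chi X\tilde\chi$ by

$$C\,\|X\|_\Lambda\,\Lambda^{2+3N+3r(\sigma)}(1+\Lambda d)^{-3N-5},$$

where $d$ is again the largest diameter of a block. Choose $i\ne j$ in the same block, and put $a_{ij}=(1+\Lambda^2|x_i-x_j|^2)^{-1}$. The Schur test gives

$$\tilde\chi X\tilde\chi=a_{ij}\,\mathcal M\,a_{ij},\qquad\|\mathcal M\|\le C\Lambda^{2+3r(\sigma)}\|X\|_\Lambda.\tag{7.4}$$

The same holds for $\rho RX$, so the smooth factor of $Q$ can be absorbed in the adjacent vertex.

Let $\chi_1=\prod_i\varrho(k_i^2/16\Lambda^2)$, which equals one on the support of $\tilde\chi$. Appendix A shows that, uniformly in $z$,

$$\|a_{ij}\,\chi_1R_0\,a_{lm}\|\le C\Lambda^{-2},\qquad\int d\lambda\,\|a_{ij}\delta_\eta f\|^2\le C\Lambda^{-2}\|f\|^2.\tag{7.5}$$

The contribution to (7.2) of a product $X_1QX_2\cdots QX_s$, with types $\sigma_1,\dots,\sigma_s$, is therefore bounded by

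$$\|f\|\,\|g\|\ \prod_{j=1}^sC\Lambda^{3r(\sigma_j)}\|X_j\|_\Lambda,\tag{7.6}$$

uniformly in $\eta$. By Lemma 4, each iteration of (7.3) gains a factor $C\Lambda^3$. For small $E$, the series $W-WQW+\dots$ thus converges to $\mathcal T$.

The limit $\eta\to0$ exists term by term. Indeed, $a_{ij}\delta_\eta f$ converges in $L^2(d\lambda)$ (appendix A). The operator between the outermost weights is bounded and analytic in $z$, so it has strong boundary values almost everywhere, by Fatou's theorem.

### C. Proof of the theorem

Let $\mathcal S_{(\sigma)}$ collect the terms of the series with $\sigma_1\vee\dots\vee\sigma_s=\sigma$, and put $\mathcal S_{(\sigma)}=1$ for rank zero. If the magnons are distributed over the copies according to $\alpha$, the wave operators factorize. By (4.7) and (2.7),

$$\sum_{\sigma\le\alpha}\langle f,\mathcal S_{(\sigma)}g\rangle=\Big\langle f,\bigotimes_{A\in\alpha}\mathcal S_A\,g\Big\rangle=\sum_{\sigma\le\alpha}\Big\langle f,\bigotimes_{A\in\sigma}\mathcal S^c_A\,g\Big\rangle$$

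for every $\alpha$. By Möbius inversion, $\mathcal S^c_N$ is the sum of those terms whose vertices connect all $N$ magnons.

These terms have $\sum_jr(\sigma_j)\ge N-1$. By (7.6) and Lemma 4, their sum is $O(\Lambda^{3(N-1)})$. This is the upper bound in (3.7).

The terms with $\sum_jr(\sigma_j)\ge N$ add up to $O(\Lambda^{3N})$. In the finitely many terms with $\sum_jr(\sigma_j)=N-1$, we replace $W$ by $Y[v]$. By Lemma 4 the error is $O(\Lambda^{3(N-1)+\nu})$.

What remains are the trees with $N-1$ vertices $v$. Between consecutive vertices stands either a factor $-R$, from (6.3), or a factor $-Q$, from (7.3), and every choice occurs once. Since $R+Q=R_0$, the regulator drops out, and the sum is

$$(-1)^{N}\sum_{A_1,\dots,A_{N-1}}v_{A_1}R_0\,v_{A_2}\cdots R_0\,v_{A_{N-1}}.\tag{7.7}$$

Insert this in (7.2). By the choice of $C_0$, the integration over $\lambda$ may be extended to the whole axis without changing the limit. Write $\delta_\eta$ and $R_0$ as time integrals and integrate over $\lambda$. The result is (3.5), with a damping factor which is bounded by one and tends to one. For products of smooth packets, appendix A allows us to remove this factor. Such packets span a dense subspace, so (3.6) follows.

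Appendix A also shows that

$$p^{-3(N-1)}\langle f^{(p)},\mathcal S^{\rm tree}_N[\varepsilon]g^{(p)}\rangle\to\langle f,\mathcal S^{\rm tree}_N[\gamma]g\rangle$$

for these packets. With (3.6) this gives (3.8), and the upper bound in (3.7) extends it to all $f,g$ of the theorem.

Finally, by appendix B, there is an on-shell point near which $T_N$ is regular and nonzero. Nonnegative packets concentrated there make the right side of (3.8) nonzero. Taking $p=c\sqrt E$ gives the lower bound in (3.7). ∎

## VIII. Summary and Outlook

The two-magnon formula (1.1) is the first member of a sequence of low energy theorems, one for each number of magnons. For every Hamiltonian obeying (2.1), the leading term of the exact connected S-matrix is the sum of trees (3.2). The microscopic interaction enters this term only through $\gamma$ and $\Sigma$. A uniform magnetic field adds the same constant to $H$ and $H_0$ in each sector, so it leaves the S-matrix unchanged.

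The proof also describes the corrections. Using (6.4) in section VII C, one finds that trees with the polynomial vertices $V$ reproduce $\mathcal S^c_N$ up to a relative error $O(E^{\theta/2})$, for any $\theta<3$. These vertices have degree at most four and vanish with each participating incoming momentum. At most four magnons therefore take part in any of them, however large $N$ is.

The hypothesis (2.1) cannot be weakened to $H\ge0$. For $S=1$, take $H=\sum_{\rm n.n.}(1-P_{xy})$, where $P_{xy}$ exchanges two spins. This Hamiltonian is isotropic and nonnegative, and its magnons have a quadratic dispersion law. Their scattering states lie in the invariant subspace where each site has $S^3=1$ or $0$. On this subspace $H$ is the spin-$\frac12$ Heisenberg model. The leading amplitudes are thus given by (3.2) with $\Sigma=\frac12$, although the magnetization is $\Sigma=1$. The formula then fails by a factor $2^{N-1}$, a consequence of the larger symmetry SU(3) of this model.

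Our constants are not uniform in $N$, and the estimates refer to normalizable states rather than to sharp momenta. The method uses the explicit ground state and the conservation of the magnon number. It does not apply to the antiferromagnet, the other system treated in [2].

## Appendix A: Free Propagation

**Proof of (7.5).** We adapt the argument of Iorio and O'Carroll [20] to the lattice. Write $\chi_1e^{-itH_0}=\prod_iU_i(t)$, where $U_i$ is a contraction acting on magnon $i$. As a function of one lattice vector, $a_{ij}$ has squared $\ell^2$ norm $O(\Lambda^{-3})$. There are three cases.

*Equal pairs.* At fixed total momentum $q$ of the pair, the relative motion has the dispersion law $\varepsilon(k)+\varepsilon(q-k)$. Its Hessian is positive definite, so (2.6) applies. Estimating the Hilbert–Schmidt norm at fixed $q$, we get

$$\|a_{ij}\,U_iU_j\,a_{ij}\|\le C(1+\Lambda^2|t|)^{-3/2}.\tag{A.1}$$

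The same bound holds with squared cutoffs. Multiply the map $f\mapsto a_{ij}U_i(t)U_j(t)f$ by its adjoint and apply Young's inequality in $t$. This gives

$$\int dt\,\|a_{ij}U_iU_jf\|^2\le C\Lambda^{-2}\|f\|^2.\tag{A.2}$$

*Pairs $\{i,j\}$ and $\{i,m\}$ with $j\ne m$.* Commute $U_m$ to the left and $U_j$ to the right. For fixed $x_j$ and $x_m$, the Hilbert–Schmidt norm of $a_{ij}U_ia_{im}$ obeys the bound in (A.1).

*Disjoint pairs.* Here $a_{ij}U_iU_j$ commutes with $U_lU_ma_{lm}$. The Cauchy–Schwarz inequality and (A.2) then bound the time integral of the matrix element.

In all three cases

$$\int dt\,|\langle f,a_{ij}\chi_1e^{-itH_0}a_{lm}g\rangle|\le C\Lambda^{-2}\|f\|\,\|g\|.$$

As $R_0=i\int_0^\infty dt\,e^{-it(H_0-z)}$, the first bound in (7.5) follows.

As a function of $\lambda$, the vector $2\pi a_{ij}\delta_\eta f$ is the Fourier transform of $e^{-\eta|t|}a_{ij}f_t$. Plancherel's theorem and (A.2) give the second bound, and also convergence in $L^2(d\lambda)$ as $\eta\to0$.

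**Convergence of (3.5).** Rescale momenta by $p$ and times by $p^{-2}$. This extracts a factor $p^{3(N-1)}$ and replaces $\varepsilon(k)$ by $p^{-2}\varepsilon(pk)$. The latter converges to $\gamma(k,k)$, with all derivatives, on bounded sets.

All momenta in a tree are bounded. We include a smooth cutoff and the momentum factors of the vertices in the lines. With $\langle t\rangle=1+|t|$, each internal line is then bounded on $L^2$ and maps $L^1$ to $L^\infty$ with norm $C\langle t-t'\rangle^{-3/2}$, uniformly in $p$.

Take products of smooth packets, and root the tree at one external leg. Every other line carries a function of space and time toward the root. This function also depends on the times of the vertices behind the line. We claim that its $L^2$ and $L^\infty$ norms have $p$-independent majorants whose integrals over those times are at most $C$ and $C\langle t\rangle^{-3/2}$, respectively.

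For external lines this is the dispersive bound. At a vertex with time $t'$, the product of three such functions has integrated $L^1$ norm at most $C\langle t'\rangle^{-3/2}$ and integrated $L^2$ norm at most $C\langle t'\rangle^{-3}$. Since

$$\int dt'\,\langle t-t'\rangle^{-3/2}\langle t'\rangle^{-3/2}\le C\langle t\rangle^{-3/2},$$

the claim passes to the next line. At the last vertex, the $L^2$ bound gives an integrable majorant for the whole graph. Hence (3.5) converges absolutely, and its limit as $p\to0$ follows by dominated convergence.

## Appendix B: The Tree Amplitudes Do Not Vanish

By a linear change of the momenta we may take $\varepsilon(k)=k^2$. The shell of conserved energy and momentum is an irreducible real quadric. We show by induction that $T_N$ is regular and nonzero at its generic points. For $N=2$ this is (1.1).

Choose a generic on-shell configuration $(q,k_3,\dots,k_N)\to(k'_2,\dots,k'_N)$ of $N-1$ magnons. Then $q\neq0$, no denominator of $T_{N-1}$ vanishes, and $T_{N-1}\ne0$. Moreover, no nonempty balanced set of legs other than $q$ has zero net momentum. Put

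$$k_1=q+q_1,\qquad k_2=q+q_2,\qquad k'_1=q+q_1+q_2,\qquad q_1\cdot q_2=0.$$

This is an on-shell configuration of $N$ magnons. At this point the denominator $\Delta_0=2(k_1-k'_1)\cdot(k_2-k'_1)$, which belongs to the legs $\{k_1,k_2,k'_1\}$, vanishes.

Each denominator of $T_N$ corresponds to a division of the legs into two sets. If the division keeps $k_1,k_2,k'_1$ together, the denominator is either $\Delta_0$ or one of those of $T_{N-1}$.

Otherwise, one of the two sets contains exactly one of these three momenta, say $k$. Evaluated from this set, the denominator is a polynomial in $k$. Its quadratic term cancels only if the remaining legs of the set are balanced. In that case the linear term is proportional to their net momentum, which is nonzero. So the polynomial is not identically zero.

The variety $q_1\cdot q_2=0$ is irreducible, and $k$ takes all values on it. For generic $q_1,q_2$, therefore, $\Delta_0$ is the only vanishing denominator, and $k_1\cdot k_2=q\cdot k'_1\ne0$.

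For $N\ge3$, $\Delta_0$ does not vanish identically on the shell. Approach the chosen point through configurations with $\Delta_0\neq0$. By (3.2),

$$\Delta_0\,T_N\ \to\ \frac{2\,k_1\cdot k_2}{\Sigma}\;T_{N-1}\ne0 .$$

Hence $T_N$ is not identically zero, which completes the induction.
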